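\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eqd}{\stackrel{d}{=}}
\newcommand{\pf}[1]{\medskip\noindent{\bf Proof of #1:}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{On free infinitely divisible distributions\\ and their matrix models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
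We compute the Mellin transform of the mean eigenvalue distribution of the $N\times N$ stable random matrices of Benaych-Georges and Cabanal-Duvillard. The cases $N=1$ and $N\to\infty$ are the formulas of Zolotarev and of Hasebe and Kuznetsov. The result comes from an identity that holds for every freely infinitely divisible law: mixing its rescaled free convolution powers against the Gamma$(N+1)$ density gives exactly the mean eigenvalue distribution of an infinitely divisible $N\times N$ matrix. We also find all eigenvalue correlation functions of these matrix models, in Fourier form. Finally, we answer a question of Hasebe and Kuznetsov. There are non-stable laws on which the Bercovici--Pata bijection is realized by an independent multiplicative factor, but a single factor serves a whole convolution semigroup only in the strictly stable case.
\end{abstract}

\section{Introduction and main results}

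Up to scale, the strictly stable distributions of classical and of free probability are both indexed by
$$
\mathcal A:=\{0<\alpha\le 1,\ 0\le\rho\le1\}\cup\{1<\alpha\le2,\ 1-1/\alpha\le\rho\le1/\alpha\}.
$$
The classical variable $Y_{\alpha,\rho}$ has characteristic function $\exp(-z^\alpha e^{\pi\ii\alpha(1/2-\rho)})$ for $z>0$. The free variable $X_{\alpha,\rho}$ has Voiculescu transform $-e^{\pi\ii\alpha\rho}z^{1-\alpha}$ for $\im z>0$. For $-1<s<\alpha$ their Mellin transforms are
\begin{align}
\E\big[Y_{\alpha,\rho}^s\one_{\{Y_{\alpha,\rho}>0\}}\big]&=\frac1\pi\sin(\pi\rho s)\Gamma(s)\Gamma(1-s/\alpha),\label{Zol}\\
\E\big[X_{\alpha,\rho}^s\one_{\{X_{\alpha,\rho}>0\}}\big]&=\frac1\pi\sin(\pi\rho s)\frac{\Gamma(s)\Gamma(1-s/\alpha)}{\Gamma(2+s-s/\alpha)}.\label{HK}
\end{align}
Formula \eqref{Zol} is \cite[Theorem 2.6.3]{Zol}. Formula \eqref{HK} is the main theorem of Hasebe and Kuznetsov \cite{HK}, the positive case being due to Haagerup and M\"oller \cite{HM}. Throughout, $Z_n$ denotes a Gamma$(n)$ variable, with density $y^{n-1}e^{-y}/(n-1)!$, and variables appearing in a product or a sum are independent. Given \eqref{Zol}, formula \eqref{HK} amounts to the factorization
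\begin{equation}\label{HKfact}
Y_{\alpha,\rho}\eqd X_{\alpha,\rho}\times Z_2^{1-1/\alpha}.
\end{equation}
It is asked in \cite{HK} whether the Bercovici--Pata bijection can be written in a similar way on other classes of infinitely divisible laws.

Two later papers are close to our subject. Hasebe, Simon and Wang \cite{HSW} derived many properties of free stable densities from \eqref{HK} and also treated the exceptional $1$-stable law. Kuznetsov \cite{Kuz} left the stable class, and expressed the Laplace transform of any free subordinator through the distribution functions of a classical subordinator. In another direction, Benaych-Georges \cite{BG} and Cabanal-Duvillard \cite{CD} constructed $N\times N$ random matrices whose spectra pass from a classical infinitely divisible law at $N=1$ to its free counterpart as $N\to\infty$. Stable invariant matrices of fixed size were classified by Kieburg and Zhang \cite{KZ}. We are not aware of an earlier formula for the mean eigenvalue distribution of the matrices of \cite{BG,CD} at fixed $N$, even for stable laws with $\alpha\ne1,2$.

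The purpose of this paper is to extend \eqref{HK} and \eqref{HKfact} to every matrix size and every infinitely divisible law, and to answer the question of \cite{HK}. We begin with some notation.

A real number $\gamma$ and a finite measure $\sigma$ on $\R$ determine a classically infinitely divisible law $\mu$, with characteristic function $e^{\Psi}$, and a freely infinitely divisible law $\nu$, with Voiculescu transform $\phi$:
$$
\Psi(z)=\ii\gamma z+\int_\R\Big(e^{\ii zx}-1-\frac{\ii zx}{1+x^2}\Big)\frac{1+x^2}{x^2}\sigma(\dd x),
\qquad
\phi(z)=\gamma+\int_\R\frac{1+xz}{z-x}\sigma(\dd x).
$$
We use the second formula on all of $\C\setminus\R$. Both parameterizations are homeomorphisms for weak convergence. The Bercovici--Pata bijection $\mu\mapsto\nu$ commutes with dilations and sends $\mu^{*t}$ to $\nu^{\boxplus t}$; see \cite{BNT02,BP,BV93}. As observed by Barndorff-Nielsen and Thorbj{\o}rnsen \cite{BNT04},
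\begin{equation}\label{chi}
\chi(z):=\int_0^\infty\Psi(zy)e^{-y}\,\dd y=\ii z\,\phi\big(1/(\ii z)\big),\qquad z\in\R\setminus\{0\},
\end{equation}
is again a classical L\'evy exponent. We write $X(t)$ for a variable with law $\nu^{\boxplus t}$, and $U(t)$, $Y(t)$ for variables with characteristic functions $e^{t\Psi}$, $e^{t\chi}$. For a positive random variable $T$, the conditional law of $X(T)$ given $T=t$ is $\nu^{\boxplus t}$, and similarly for $U(T)$.

Let $u$ be uniform on the unit sphere of $\C^N$, and let $g$ be a standard complex Gaussian vector in $\C^N$, with $\E|g_j|^2=1$. We attach to $\mu$ two unitarily invariant Hermitian random matrices, defined by
\begin{equation}\label{models}
\E e^{\ii\Tr(AH_N)}=\exp\big(N\,\E\Psi(\langle u,Au\rangle)\big),\qquad
\E e^{\ii\Tr(AW_N)}=\exp\big(\E\Psi(\langle g,Ag\rangle)\big)
\end{equation}
for all Hermitian $A$. The matrix $H_N$ is the model of \cite{BG,CD}; see \cite[Theorem 3.1]{BG}. Since $g\eqd\sqrt{Z_N}\,u$, the matrix $W_N$ is the matrix $H_N$ attached to the L\'evy exponent $N^{-1}\E\Psi(Z_Nz)$. In particular, for strictly stable $\mu$ the two matrices differ only by a constant factor. If $\mu$ is compound Poisson, then $W_N=\sum_j x_jg^{(j)}(g^{(j)})^*$, where the $x_j$ are the jumps and the $g^{(j)}$ are independent copies of $g$. Each diagonal entry of $W_N$ has the law of $Y(1)$. We denote by $\lambda(W_N)$ an eigenvalue of $W_N$ chosen uniformly at random.

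In the stable case we take $\Psi(z)=-z^\alpha e^{\pi\ii\alpha(1/2-\rho)}/\Gamma(1+\alpha)$ for $z>0$. By \eqref{chi} we then have $Y(1)\eqd Y_{\alpha,\rho}$ and $X(1)\eqd X_{\alpha,\rho}$, and we write $\lambda_{N,\alpha,\rho}$ for $\lambda(W_N)$.

We now state the results. All proofs are in Section \ref{proofs}.

\begin{theorem}\label{thm1}
Let $(\alpha,\rho)\in\mathcal A$ and $N\ge1$. For $-1<s<\alpha$,
\begin{equation}\label{main}
\E\big[\lambda_{N,\alpha,\rho}^s\one_{\{\lambda_{N,\alpha,\rho}>0\}}\big]
=\frac1\pi\sin(\pi\rho s)\,\frac{\Gamma(s)\Gamma(1-s/\alpha)\,\Gamma(N+1+s-s/\alpha)}{N!\;\Gamma(2+s-s/\alpha)}.
\end{equation}
\end{theorem}

For $N=1$ this is \eqref{Zol}. Multiplying by $N^{s/\alpha-s}$ and letting $N\to\infty$ gives \eqref{HK}. Our proof does not use \eqref{HK}. Two familiar properties of classical and free stable laws now extend to every dimension. Below, $\hat\xi$ is the variable $\xi$ conditioned to be positive.

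\begin{corollary}\label{cor1}
For $(\alpha,\rho)\in\mathcal A$ and $N\ge1$ we have $\PP(\lambda_{N,\alpha,\rho}>0)=\rho$. If $\alpha>1$, then
$\hat\lambda_{N,\alpha,\rho}\eqd(\hat\lambda_{N,1/\alpha,\alpha\rho})^{-1/\alpha}$.
\end{corollary}

Theorem \ref{thm1} is the stable case of our central result, which needs no assumption on $\mu$.

\begin{theorem}\label{thm2}
For every infinitely divisible law $\mu$ and every $N\ge1$,
\begin{equation}\label{mix}
\lambda(W_N)\eqd Z_{N+1}\,X(1/Z_{N+1}).
\end{equation}
In particular, $Y(t)\eqd Z_2\,X(t/Z_2)$ for all $t>0$.
\end{theorem}

Thus a Gamma(2) change of time and scale turns every free convolution semigroup into a classical one. When $\nu$ is stable, the time change can be absorbed into an affine map. The two cases in the next statement cover all free stable laws, strictly stable or not \cite{BV93}.

\begin{corollary}\label{cor2}
Let $X=X(1)$ and $N\ge1$.
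\begin{itemize}
\item[(i)] If $X-b$ is free strictly $\alpha$-stable, then $\lambda(W_N)\eqd b+(X-b)\times Z_{N+1}^{1-1/\alpha}$.
\item[(ii)] If $\phi(z)=a+c\log z$ for $\im z>0$, with $a\in\C$ and $c\in\R$, then $\lambda(W_N)\eqd X-c\log Z_{N+1}$.
\end{itemize}
\end{corollary}

For an arbitrary law, \eqref{HK} and \eqref{main} take the following form. Let $M(t,s):=\E[X(t)^s\one_{\{X(t)>0\}}]$, and define $M^*(t,s)$ in the same way from $Y(t)$.

\begin{corollary}\label{cor3}
For every infinitely divisible law $\mu$, every $t>0$ and $\re s=0$,
\begin{gather*}
\int_0^\infty e^{-ty}y^{1+s}M(1/y,s)\,\dd y=t^{-2-s}M^*(t,s),\\
\E\big[\lambda(W_N)^s\one_{\{\lambda(W_N)>0\}}\big]=\frac{(-1)^{N-1}}{N!}\frac{\partial^{N-1}}{\partial t^{N-1}}\Big[t^{-2-s}M^*(t,s)\Big]_{t=1}.
\end{gather*}
\end{corollary}

Theorem \ref{thm2} also gives the best possible rate of convergence to the free limit that is uniform over all laws.

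\begin{corollary}\label{cor4}
Let $\mu$ be any infinitely divisible law, and let $W_N$ be the matrix attached to $\mu^{*N}$. Then
$$
\sup_{x\in\R}\big|\PP(\lambda(W_N)/N\le x)-\nu((-\infty,x])\big|\le\frac{N^Ne^{-N}}{N!}<\frac1{\sqrt{2\pi N}}.
$$
For every $N$, the first inequality is an equality when $\mu$ is the Poisson law with mean one.
\end{corollary}

\begin{remark}
Some special cases of \eqref{mix} follow from earlier work. For $N=1$ and strictly stable $\mu$ it is \eqref{HKfact}. For $N=1$ and a free subordinator it can be obtained by integrating the identity of \cite{Kuz} against the Gamma(2) density. For Gaussian $\mu$ it can be deduced from the Laguerre formula for the GUE \cite{HT}. Corollary \ref{cor2}(ii) with $N=1$ should be compared with the Zolotarev-type identity of \cite{HSW}. At the level of moments, \eqref{mix} is related to the count of factorizations of a long cycle by Morales and Vassilieva \cite{MV}, in which the coefficients depend only on the numbers of parts.
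\end{remark}

\begin{remark}
The identity is specific to complex matrices. Suppose that $g$ in \eqref{models} is a real standard Gaussian vector, and that $\mu$ is centered with cumulants $\kappa_n$. Then $\E\lambda^3=(N+2)(N+4)\kappa_3$, and for Gaussian $\mu$ we have $\E\lambda^4=(N+2)(2N+7)\kappa_2^2$. For a mixture $TX(1/T)$ these moments are $\kappa_3\E T^2$ and $2\kappa_2^2\E T^2$. Hence no $T$ works for all $\mu$.
\end{remark}

Our third theorem concerns the matrix $H_N$ for arbitrary $\mu$. It gives the Fourier transforms of all correlation functions, and for $k=N$ it determines the joint law of the eigenvalues $\lambda_1,\dots,\lambda_N$. Let $\chi_N(z):=N\,\E\Psi(z|u_1|^2)$ be the L\'evy exponent of a diagonal entry of $H_N$. We will see that $\chi_N$ is of class $C^{N-1}$ on $\R\setminus\{0\}$.

\begin{theorem}\label{thm3}
Let $\mu$ be infinitely divisible, let $1\le k\le N$, and let $z_1,\dots,z_k$ be distinct non-zero real numbers. Put $w_r:=z_r+b_r$ and
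$$
S(b):=\sum_{r=1}^k\frac{\chi_N(w_r)}{w_r}\,\frac{\prod_{q}(w_r-b_q)}{\prod_{q\ne r}(w_r-w_q)}.
$$
Then, with the sum taken over all $k$-tuples of distinct indices,
\begin{equation}\label{kpoint}
\E\sum_{j_1,\dots,j_k}e^{\ii(z_1\lambda_{j_1}+\dots+z_k\lambda_{j_k})}
=\frac{(\partial_{b_1}\cdots\partial_{b_k})^{N-1}}{((N-1)!)^k}
\bigg[e^{S(b)}\det\Big[\frac1{w_r-b_q}\Big]_{r,q=1}^k\prod_{r=1}^kw_r^N\bigg]_{b=0}.
\end{equation}
In particular, for real $z\neq0$,
\begin{equation}\label{onepoint}
\frac1N\,\E\Tr e^{\ii zH_N}=\frac1{N!}\frac{\partial^{N-1}}{\partial y^{N-1}}\Big[y^Ne^{\chi_N(zy)/y}\Big]_{y=1}.
\end{equation}
\end{theorem}

We return to the question of \cite{HK}. Theorem \ref{thm2} involves a time change, and it produces $Y(t)$ rather than $U(t)$. Read literally, the question asks for $U(t)\eqd V\times X(t)$ with an independent factor $V\geq0$. Our last theorem answers it.

\begin{theorem}\label{thm4}
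Let $\mu\ne\delta_0$ be infinitely divisible.
\begin{itemize}
\item[(i)] There is a random variable $V\ge0$, with law not depending on $t$, such that $U(t)\eqd V\times X(t)$ for all $t>0$, if and only if $\mu$ is strictly stable.
\item[(ii)] Suppose that $U$ is the first coordinate of a rotation invariant L\'evy process in $\R^6$ with bounded jumps. Then for every sufficiently large $t$ there is a random variable $V_t\ge0$ such that $U(t)\eqd V_t\times X(t)$.
\end{itemize}
\end{theorem}

Point masses count as strictly $1$-stable here. The laws in (ii) form an infinite-dimensional family, and only the Gaussian ones are stable. For example, one may take the L\'evy measure $(1-x^2)^{3/2}\dd x$ on $(-1,1)$ with any centered Gaussian part. The proof of (i) also shows that $\mu^{*t}=\nu^{\boxplus t}$ for all $t$ only if $\mu$ is a Cauchy law or a point mass.

We do not classify the individual laws that admit a factor $V$. Not all do: for a Poisson law the first two moments force $\E V=\E V^2=1$, hence $V=1$, which is false.

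\section{Proofs}\label{proofs}

We prove Theorem \ref{thm3} first, then Theorems \ref{thm2} and \ref{thm1} with their corollaries, and finally Theorem \ref{thm4}. Powers and logarithms are principal, and circles are oriented counterclockwise. We write $\Delta(a)=\prod_{l<m}(a_m-a_l)$.

\pf{Theorem \ref{thm3}}
Applying difference operators to the Harish-Chandra--Itzykson--Zuber integral, and writing the result as a contour integral, is a known technique; see \cite{BC,BH}. It can be carried out here because the logarithm of the Fourier transform of $H_N$ is a divided difference.

Let $F$ satisfy $F^{(N-1)}=\Psi$ and $F^{(j)}(0)=0$ for $0\le j\le N-2$. For $N\ge2$ the variable $|u_1|^2$ has density $(N-1)(1-x)^{N-2}$ on $(0,1)$. Taylor's formula therefore gives
\begin{equation}\label{chiF}
\chi_N(z)=N!\,z^{1-N}F(z),
\end{equation}
which is trivially true for $N=1$. This proves the smoothness claimed for $\chi_N$.

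Assume first that $\sigma$ has compact support, so that $\Psi$, $F$ and $\chi_N$ are entire. For $a\in\R^N$ put $\Phi(a):=\E e^{\ii\Tr(\diag(a)H_N)}$ and $P(v):=\prod_l(v-a_l)$. The vector $(|u_1|^2,\dots,|u_N|^2)$ is uniform on the simplex. By the Hermite--Genocchi formula, $\E\Psi(\sum_l a_l|u_l|^2)$ equals $(N-1)!$ times the divided difference $F[a_1,\dots,a_N]$. Together with \eqref{chiF} this yields
\begin{equation}\label{Phi}
\Phi(a)=\exp\Big(\frac1{2\pi\ii}\oint\frac{v^{N-1}\chi_N(v)}{P(v)}\,\dd v\Big),
\end{equation}
where the integral is over a large circle.

The Harish-Chandra--Itzykson--Zuber formula \cite{IZ} states that, for a constant $c_N$,
$$
K(a,\lambda):=\int_{\mathrm U(N)}e^{\ii\Tr(\diag(a)Q\diag(\lambda)Q^*)}\,\dd Q=c_N\frac{\det[e^{\ii a_l\lambda_m}]_{l,m=1}^N}{\Delta(a)\Delta(\lambda)}.
$$
By unitary invariance, $\Phi(a)=\E K(a,\lambda)$. For a tuple $J=(j_1,\dots,j_k)$ of distinct indices, let $a^J$ be obtained from $a$ by adding $z_r$ to the coordinate $a_{j_r}$, for each $r$. Expanding the determinant over permutations, we find
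$$
\sum_J\Delta(a^J)K(a^J,\lambda)=\Delta(a)K(a,\lambda)\sum_Je^{\ii\sum_rz_r\lambda_{j_r}}.
$$
By continuity this holds even if some $\lambda_m$ coincide. Since $|K|\le1$ and $K(0,\lambda)=1$, the left-hand side of \eqref{kpoint} equals
\begin{equation}\label{limit}
\lim_{a\to0}\ \sum_J\frac{\Delta(a^J)}{\Delta(a)}\,\Phi(a^J),
\end{equation}
where $a$ runs through vectors with distinct coordinates.

Fix $J$ and set $b_r=a_{j_r}$, $w_r=b_r+z_r$. Cauchy's determinant formula gives
$$
\frac{\Delta(a^J)}{\Delta(a)}=\prod_{r<q}\frac{w_r-w_q}{b_r-b_q}\ \prod_r\prod_{l\notin J}\frac{w_r-a_l}{b_r-a_l}
=\det\Big[\frac1{w_r-b_q}\Big]\prod_r\frac{P(w_r)}{P'(b_r)}.
$$
By \eqref{Phi} we have $\Phi(a^J)=e^{S(a,b)}$, where
$$
S(a,b):=\frac1{2\pi\ii}\oint\frac{v^{N-1}\chi_N(v)}{P(v)}\prod_r\frac{v-b_r}{v-w_r}\,\dd v.
$$
Now regard $b_1,\dots,b_k$ as complex variables with $|b_r|\le\epsilon$, where $2\epsilon$ is smaller than all $|z_r|$ and all $|z_r-z_q|$, $r\ne q$. The determinant and $S(a,b)$ are analytic in $b$, and the determinant vanishes when two of the $b_r$ coincide. Hence, when $\max_l|a_l|<\epsilon$, the residue theorem shows that the sum in \eqref{limit} equals
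$$
\frac1{(2\pi\ii)^k}\oint_{|b_1|=\epsilon}\!\cdots\oint_{|b_k|=\epsilon}e^{S(a,b)}\det\Big[\frac1{w_r-b_q}\Big]\prod_r\frac{P(w_r)}{P(b_r)}\,\dd b_r.
$$
As $a\to0$ we have $P(v)\to v^N$, and the integrand converges uniformly. Since $\chi_N(0)=0$, the only poles of the integrand in $S(0,b)$ are the points $w_r$, and summing the residues gives $S(0,b)=S(b)$. Cauchy's formula for derivatives now gives \eqref{kpoint}.

For general $\sigma$, apply this to the restrictions of $\sigma$ to $[-n,n]$. As $n\to\infty$ the exponents converge to $\Psi$ locally uniformly. Thus the matrices converge in law to $H_N$, and the left-hand side of \eqref{kpoint} converges. The right-hand side is a continuous function of the numbers $\chi_N^{(m)}(z_r)$, $0\le m\le N-1$, and these converge by \eqref{chiF}. This proves \eqref{kpoint} in general. Formula \eqref{onepoint} is the case $k=1$, after the substitution $w_1=zy$. \qed

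\pf{Theorem \ref{thm2}}
Put $R(w):=\phi(1/w)$, and let $\nu_y$ be the law of $yX(1/y)$. Its Voiculescu transform is $\phi(z/y)$, so its $R$-transform is $R(yw)$.

The matrix $W_N$ is of the type covered by Theorem \ref{thm3}, and its diagonal entries have exponent $\chi$. By \eqref{onepoint} and \eqref{chi}, for real $z\ne0$,
\begin{equation}\label{matrixside}
\E e^{\ii z\lambda(W_N)}=\frac1{N!}\frac{\partial^{N-1}}{\partial v^{N-1}}\Big[v^Ne^{\ii zR(\ii zv)}\Big]_{v=1}.
\end{equation}
We must show that the right-hand side of \eqref{mix} has the same characteristic function.

Assume first that $\sigma$ is supported in $[-L,L]$. Then $R$ is analytic outside $\{w\in\R:|w|\ge1/L\}$, and $\nu_y$ has compact support. Near infinity, the Cauchy transform $G_y$ of $\nu_y$ is the inverse of $w\mapsto1/w+R(yw)$. We substitute $x=1/w+R(yw)$, which reverses the orientation, and integrate by parts:
$$
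\int e^{\ii zx}\nu_y(\dd x)=\frac1{2\pi\ii}\oint e^{\ii zx}G_y(x)\,\dd x=\frac1{2\pi\ii}\oint\frac{e^{\ii z(1/w+R(yw))}}{\ii z}\,\dd w,
$$
where the last integral is over a small circle around zero. With $yw=\ii zv$ this becomes
\begin{equation}\label{freeside}
\int e^{\ii zx}\nu_y(\dd x)=\frac1{2\pi\ii\,y}\oint e^{y/v+\ii zR(\ii zv)}\,\dd v.
\end{equation}
The function $v\mapsto R(\ii zv)$ is analytic outside $\{v\in\ii\R:|v|\ge1/(L|z|)\}$. The circle $C$ with diameter $[-\delta,2]$ meets the imaginary axis at $\pm\ii\sqrt{2\delta}$. Hence, for a small $\delta>0$ not depending on $y$, we may deform the contour in \eqref{freeside} into $C$. On $C$ we have $\re(1/v)\le1/2$, so Fubini's theorem gives
$$
\int_0^\infty\frac{y^Ne^{-y}}{N!}\int e^{\ii zx}\nu_y(\dd x)\,\dd y=\frac1{2\pi\ii N}\oint_C\Big(\frac v{v-1}\Big)^Ne^{\ii zR(\ii zv)}\,\dd v.
$$
The only singularity inside $C$ is the pole at $v=1$, and its contribution is the right-hand side of \eqref{matrixside}.

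For general $\sigma$, restrict it again to $[-n,n]$ and let $n\to\infty$. Each $\nu_y$ is the weak limit of its approximations, so the mixtures converge. The $R$-transforms converge locally uniformly on $\C\setminus\R$, so the right-hand side of \eqref{matrixside} converges too. This proves \eqref{mix}. The last assertion is the case $N=1$ for the law $\mu^{*t}$. \qed

\pf{Corollary \ref{cor2}}
The law $\nu_y$ has Voiculescu transform $\phi(z/y)$. In case (i) this equals $b+y^{\alpha-1}(\phi(z)-b)$, which is the transform of $b+y^{1-1/\alpha}(X-b)$. In case (ii) it equals $\phi(z)-c\log y$. Now apply \eqref{mix}. \qed

\pf{Theorem \ref{thm1} and Corollary \ref{cor1}}
For $-1<s<\alpha$ we have $s-s/\alpha>-1$. By Corollary \ref{cor2}(i), the left-hand side of \eqref{main} equals
$$
\E\big[X_{\alpha,\rho}^s\one_{\{X_{\alpha,\rho}>0\}}\big]\times\frac{\Gamma(N+1+s-s/\alpha)}{N!}.
$$
For $N=1$ this product is given by \eqref{Zol}, because $W_1\eqd Y_{\alpha,\rho}$. This identifies the first factor and proves \eqref{main}.

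Denote the right-hand side of \eqref{main} by $M_{\alpha,\rho}(s)$. It tends to $\rho$ as $s\to0$. For $\alpha>1$, the relation $\Gamma(1+x)=x\Gamma(x)$ gives $\alpha M_{\alpha,\rho}(-\alpha s)=M_{1/\alpha,\alpha\rho}(s)$ for $-1<s<1/\alpha$. Dividing by $\alpha\rho$ gives the duality. \qed

\pf{Corollary \ref{cor3}}
Take Mellin transforms in $Y(t)\eqd Z_2X(t/Z_2)$ and substitute $Z_2=ty$. This gives the first formula. For the second, differentiate the first $N-1$ times in $t$ and compare with \eqref{mix}. \qed

\pf{Corollary \ref{cor4}}
Fix $x$ and put $f(y):=y\,\nu_y((x,\infty))$. We claim that
\begin{equation}\label{lip}
0\le f(y')-f(y)\le y'-y\qquad\text{for }0<y<y'.
\end{equation}
Let $I_n$ be the expected number of eigenvalues exceeding $tx$ of the matrix $W_n$ attached to $\mu^{*t}$. By \eqref{models}, an $n\times n$ principal corner of $W_{n'}$ is distributed as $W_n$. Cauchy's interlacing theorem then gives $0\le I_{n'}-I_n\le n'-n$ for $n\le n'$. By Theorem \ref{thm2}, $I_n=n\,\E\,\nu_{Z_{n+1}/t}((x,\infty))$. Take $n=\lfloor ty\rfloor$ and $n'=\lfloor ty'\rfloor$, divide by $t$, and let $t\to\infty$. Since $\nu_y$ is weakly continuous in $y$, we obtain \eqref{lip} whenever $x$ is not an atom of $\nu_y$ or $\nu_{y'}$. Right-continuity in $x$ gives it for all $x$.

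Now take $t=n=N$. Then
$$
\PP(\lambda(W_N)/N>x)=\E\,\nu_{Z_{N+1}/N}((x,\infty))=\E f(Z_N/N),
$$
while $\nu((x,\infty))=f(1)$. By \eqref{lip}, the difference lies between $-\E(1-Z_N/N)_+$ and $\E(Z_N/N-1)_+$. Both expectations equal $N^Ne^{-N}/N!$, which is less than $(2\pi N)^{-1/2}$ by Stirling's inequality. If $\mu$ is Poisson with mean one and $x=0$, then $\nu_y$ is a dilated Marchenko--Pastur law and $f(y)=\min(y,1)$, so equality holds. \qed

\medskip
The proof of Theorem \ref{thm4}(i) needs the following lemma.

\begin{lemma}\label{lem1}
Let $f:(0,\infty)\to\C$ be bounded and measurable, and let $\tilde f$ be bounded and analytic in $\{\re p>0\}$. Suppose that
$$
\int_0^\infty f(x)^nxe^{-px}\,\dd x=p^{-2}\tilde f(p)^n\qquad\text{for all }p>0,\ n=0,1,2,\dots
$$
Then $\tilde f$ is constant.
\end{lemma}

\begin{proof}
The identity extends analytically to $\re p>0$. By Plancherel's theorem, for $c>0$ and integers $n,k\ge0$,
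$$
\int_0^\infty f(x)^n\,\overline{f(x)}^{\,k}x^2e^{-2cx}\,\dd x=\frac1{2\pi}\int_\R\tilde f(c+\ii\tau)^n\,\overline{\tilde f(c+\ii\tau)}^{\,k}\frac{\dd\tau}{|c+\ii\tau|^4}.
$$
By the Stone--Weierstrass theorem, the image of $x^2e^{-2cx}\dd x$ under $f$ coincides with the image of $|c+\ii\tau|^{-4}\dd\tau/(2\pi)$ under $\tau\mapsto\tilde f(c+\ii\tau)$.

The set $E:=\tilde f(1+\ii\R)$ is $\sigma$-compact and has zero area. Taking $c=1$ shows that $f(x)\in E$ for almost every $x$. Therefore, for every $c>0$, we have $\tilde f(c+\ii\tau)\in E$ for almost every $\tau$. So $\tilde f^{-1}(E)$ has positive area. A non-constant analytic function is a local diffeomorphism outside a discrete set, so under such a function the preimage of a null set is null. Hence $\tilde f$ is constant.
\end{proof}

We also use Deny's theorem \cite{Deny}, in the following form. Let $\eta\ne\delta_0$ be a probability measure on $\R$, and let $\mathbb G$ be the closed subgroup generated by its support. By convexity, the equation $\int e^{\alpha y}\eta(\dd y)=1$ has at most one non-zero root $\alpha$. Suppose that $f\ge0$ is continuous and that $f(x)=\int f(x+y)\eta(\dd y)$ for all $x$. Then for each $x$ there are $p_0,p_1\ge0$ such that
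\begin{equation}\label{deny}
f(x+y)=p_0+p_1e^{\alpha y}\qquad\text{for all }y\in\mathbb G,
\end{equation}
where the last term is absent if there is no such root.

\pf{Theorem \ref{thm4}(i)}
If $\mu$ is strictly $\alpha$-stable, then $\chi=\Gamma(1+\alpha)\Psi$. By Corollary \ref{cor2}(i) with $N=1$, we can take $V=\Gamma(1+\alpha)^{-1/\alpha}Z_2^{1-1/\alpha}$.

Conversely, suppose that $U(t)\eqd V\times X(t)$ for all $t$. Since $\mu\ne\delta_0$, we have $\PP(U(t)=0)\to0$ as $t\to\infty$, so $V>0$ almost surely. Define
$$
h(x):=-\Psi(x)/x\quad(x>0),\qquad m(z):=-\ii\,\phi\big(1/(\ii z)\big)\quad(\re z>0).
$$
Both functions have non-negative real part, and $m$ is analytic. By \eqref{chi}, for $z>0$,
$$
m(z)=-\chi(z)/z=\E h(zZ_2),
$$
and the expectation converges absolutely. By uniqueness of the Laplace transform, $\chi$ determines $\Psi$. In particular, if $m$ is constant then $\mu$ is strictly $1$-stable. So assume that $m$ is not constant, which implies $\re m>0$.

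Theorem \ref{thm2} and our hypothesis give $V\times Y(t)\eqd Z_2\,U(t/Z_2)$. Taking characteristic functions at $z$ and replacing $t$ by $t/z$, we obtain
\begin{equation}\label{key}
\E e^{-tVm(zV)}=\E e^{-th(zZ_2)},\qquad t,z>0.
\end{equation}

{\it Step 1. Either $V=1$ almost surely, or $|\im m|\le C\re m$ on $(0,\infty)$ for some $C$.}
If there is no such $C$, choose $z_n>0$ such that $m(z_n)/|m(z_n)|\to\pm\ii$, and put $t_n:=1/(z_n|m(z_n)|)$. The laws of $z_nU(t_n)$ and $z_nX(t_n)$ have a common generating pair $(\gamma_n,\sigma_n)$. Evaluating the Voiculescu transform of the second at $-\ii$, we get
$$
\gamma_n+\ii\sigma_n(\R)=z_nt_n\phi(-\ii/z_n)=\ii\,m(z_n)/|m(z_n)|\to\mp1.
$$
Hence both sequences converge in law to the same non-zero constant. This forces $V=1$.

{\it Step 2. If $\PP(V=1)<1$, then there is $\alpha>0$ such that $\chi(zv)=v^\alpha\chi(z)$ whenever $z>0$ and $\log v\in\mathbb G$.}
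Here $\mathbb G$ is the group associated with the law $\eta$ of $\log V$. Subtract both sides of \eqref{key} from $1$, divide by $t$, and let $t\to0$. By dominated convergence the right-hand side tends to $m(z)$. Fatou's lemma, applied to the real parts, gives $\E[V\re m(zV)]<\infty$. By Step 1, $\E|Vm(zV)|<\infty$. Dominated convergence therefore applies on the left as well, and gives $\E[Vm(zV)]=m(z)$, that is, $\E\chi(zV)=\chi(z)$.

The functions $f_1(x):=-\re\chi(e^x)$ and $f_2(x):=Cf_1(x)+\im\chi(e^x)$ are thus non-negative solutions of Deny's equation. Both vanish at $-\infty$, and $f_1>0$. So the root $\alpha$ in \eqref{deny} exists and is positive, and $p_0=0$ for both functions. The claim follows.

If $\mathbb G=\R$, then $\chi(z)=z^\alpha\chi(1)$. Hence $\Psi(z)=z^\alpha\chi(1)/\Gamma(1+\alpha)$ for $z>0$, and $\mu$ is strictly stable.

{\it Step 3. The cases $V=1$ and $\mathbb G=\ell\mathbb Z$, $\ell>0$, are impossible.}
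In both cases $Vm(zV)=Bm(z)$, with $B=1$ and $B=V^\alpha$ respectively, and there is $\theta>0$ such that $B^{\ii\theta}=1$ almost surely. Integrating \eqref{key} against $t^{c-1}e^{-\epsilon t}\dd t$ gives
$$
\E\big(\epsilon+Bm(z)\big)^{-c}=\E\big(\epsilon+h(zZ_2)\big)^{-c},\qquad\epsilon>0,\ \re c>0.
$$
Take $c=1$, multiply by $\epsilon$ and let $\epsilon\to0$. This shows that $h\ne0$ almost everywhere. Next let $c\to-\ii n\theta$ and then $\epsilon\to0$. Since $|w^{\ii n\theta}|\le e^{\pi n\theta/2}$ when $\re w\ge0$, bounded convergence gives
$$
m(z)^{\ii n\theta}=\E\,h(zZ_2)^{\ii n\theta},\qquad z>0,\ n=0,1,2,\dots
$$
With $z=1/p$, this is the hypothesis of Lemma \ref{lem1} for $f=h^{\ii\theta}$ and $\tilde f(p)=m(1/p)^{\ii\theta}$. Hence $m$ is constant, a contradiction. \qed

\pf{Theorem \ref{thm4}(ii)}
Let $\Theta$ be the first coordinate of a uniform point on the unit sphere of $\R^6$. It has a power semicircle law; see \cite{AP} for related factorizations of the Gaussian law. The variable $\Theta^2$ is Beta$(1/2,5/2)$, so $\E|\Theta|^{2p}$ is proportional to $\Gamma(p+1/2)/\Gamma(p+3)$. By rotation invariance, $U(t)$ is the product of $\Theta$ and an independent non-negative variable. It therefore suffices to show that, for large $t$, the variable $\Theta$ is the product of $X(t)$ and an independent positive variable.

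{\it Step 1. The density of $X(t)$.}
This step is a form of the superconvergence theorem of Bercovici and Voiculescu \cite{BV95}. Normalize $\mu$ to have variance one, and let $L$ bound the jumps. The free cumulants $\kappa_n$ of $\nu$ are the classical cumulants of $\mu$. They vanish for odd $n$ and satisfy $|\kappa_n|\le L^{n-2}$. The $R$-transform of $X(t)/\sqrt t$ is
$$
R_t(w)=w+\sum_{n\ge4}\kappa_nt^{1-n/2}w^{n-1},
$$
and it converges to $w$ uniformly on $|w|\le10$. For $t\ge L^2$ all free cumulants of $X(t)/\sqrt t$ have modulus at most one. Its $n$th moment is then at most $4^n$, so its law is supported in $[-4,4]$.

For $|x|\le6$ and $|w|=10$ we have $|1+w^2-xw|\ge39$. By Rouch\'e's theorem, for large $t$ and $|x|\le 6$ the equation $1+wR_t(w)-xw=0$ has exactly two roots $w_1,w_2$ in $|w|<10$. By the argument principle, $e(x):=w_1+w_2$ and $d(x):=(w_1-w_2)^2$ are analytic on $|x|\le6$, and converge uniformly to $x$ and $x^2-4$. They are real for real $x$, and $d$ is even. Consequently
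$$
d(x)=(x^2-r^2)\,k(x^2)^2,
$$
where $r$ is real, $r\to2$, and $k$ is analytic, real on the real axis, and converges to $1$ uniformly on the disc of radius $36$.

The Cauchy transform $G$ of $X(t)/\sqrt t$ satisfies $1/G(x)+R_t(G(x))=x$ and $|G(x)|<1$ for $\im x>1$. So it is one of the two roots there, and $(2G-e)^2=d$. By analytic continuation this identity holds in the whole upper half of the disc $|x|<6$. Stieltjes inversion shows that $X(t)/\sqrt t$ has density $(2\pi)^{-1}k(x^2)\sqrt{r^2-x^2}$ on $[-r,r]$.

{\it Step 2. The Mellin transform.}
The variable $T:=X(t)^2/(tr^2)$ has density proportional to $v^{-1/2}(1-v)^{1/2}k(r^2v)$ on $(0,1)$. Write $k(r^2v)/k(r^2)=\sum_{j\ge0}c_j(1-v)^j$. Then $c_0=1$, and Cauchy's estimates on $|1-v|=4$ give $|c_j|\le\epsilon4^{-j}$ for $j\ge1$, where $\epsilon\to0$ as $t\to\infty$. Put $a_j:=c_j\Gamma(j+3/2)/\Gamma(3/2)$. Integrating term by term, we find for $\re p\ge0$
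\begin{equation}\label{Tp}
\E T^p=\mathrm{const}\times\frac{\Gamma(p+1/2)}{\Gamma(p+3)}\,D(p),\qquad
D(p):=p+2+a_1+\sum_{j\ge2}a_j\frac{\Gamma(p+3)}{\Gamma(p+j+2)}.
\end{equation}
With $q:=p+2+a_1$, the beta integral gives
$$
D(p)=q+\int_0^\infty e^{-qy}\omega(y)\,\dd y,\qquad
\omega(y):=e^{-(1-a_1)y}\sum_{j\ge2}\frac{a_j(1-e^{-y})^{j-2}}{(j-2)!}.
$$
Since $|a_j|\le\epsilon4^{-j}(j+1)!$, for large $t$ we have $|a_1|\le1/2$ and $|\omega(y)|\le e^{-y/2}/20$.

{\it Step 3. The function $1/D$ is the Laplace transform of a positive function.}
Let $f$ be the solution of the Volterra equation
$$
f'(y)=-\int_0^y\omega(v)f(y-v)\,\dd v,\qquad f(0)=1.
$$
We claim that $|f'|<f/4$ on $[0,\infty)$. This holds at zero. Suppose that it first fails at $y_0$. Then $|(\log f)'|<1/4$ on $[0,y_0)$, so $f(y_0)>0$ and $f(y_0-v)\le f(y_0)e^{v/4}$ for $0\le v\le y_0$. It follows that
$$
|f'(y_0)|\le\frac{f(y_0)}{20}\int_0^\infty e^{-v/4}\,\dd v=\frac{f(y_0)}5,
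$$
a contradiction. Thus $0<f(y)\le e^{y/4}$. Taking Laplace transforms in the Volterra equation gives $\int_0^\infty e^{-qy}f(y)\,\dd y=1/D(p)$ for $\re p\ge0$.

Let $\xi$ be an independent variable with density $D(0)e^{-(2+a_1)y}f(y)$ on $(0,\infty)$, so that $\E e^{-p\xi}=D(0)/D(p)$. By \eqref{Tp}, $\E(Te^{-\xi})^p$ is proportional to $\Gamma(p+1/2)/\Gamma(p+3)$. Hence $Te^{-\xi}\eqd\Theta^2$. Since $\Theta$ and $X(t)$ are symmetric,
$$
\Theta\eqd\frac{e^{-\xi/2}}{r\sqrt t}\times X(t),
$$
which is the required factorization. \qed

\end{document}
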